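\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title[Polynomial solutions of $x^3+y^3+z^3=n$]{Polynomial solutions of $x^3+y^3+z^3=n$\\ for $n\equiv\pm3\pmod 9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n$ be an integer congruent to $\pm 3$ modulo 9, for example $n=3$. We prove that every nonconstant solution of $x^3+y^3+z^3=n$ in polynomials with integer coefficients has degree at least 54. Mordell showed in 1942 that the degree is at least 5. We also prove that, whatever the degree, one of the three polynomials has an irreducible factor of degree at least 27. The argument is 3-adic and requires no machine computation. It is expected that there are no such solutions at all, and this remains unproved.
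\end{abstract}

\maketitle

\section{Introduction}

Let $n$ be a nonzero integer. By a \emph{polynomial solution} of the equation
\begin{equation}\label{E:main}
x^3+y^3+z^3=n
\end{equation}
we mean a solution $x,y,z\in\Q[t]$ in which at least one polynomial is nonconstant. Its \emph{degree} is the largest of the three degrees. We call the solution \emph{integral} if $x,y,z$ simultaneously take integer values at some $t\in\Q$; this includes all solutions in $\Z[t]$. The classical examples, due respectively to K.~Mahler \cite{Ma} and A.~S.~Verebrusov (see \cite{M1}), are
$$
(9t^4)^3+(3t-9t^4)^3+(1-9t^3)^3=1,\qquad (1+6t^3)^3+(1-6t^3)^3+(-6t^2)^3=2.
$$

It is an old problem whether there are polynomial solutions for any $n$ that is neither a cube nor twice a cube, the first case being $n=3$. In this paper we consider the integers $n\equiv\pm3\pmod 9$. We do not settle the problem for them, but we obtain the following bound.

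\begin{thm}\label{T:Main}
If $n\equiv\pm3\pmod 9$, then every integral polynomial solution of \eqref{E:main} has degree at least $54$.
\end{thm}

The problem goes back to L.~J.~Mordell \cite{M1}, who proved that polynomial solutions of degree $\leq 4$ exist only when $n$ is a cube or twice a cube. Degree 5 is excluded as well: if $n$ is not a cube, then by a theorem of B.~Segre the projective surface defined by \eqref{E:main} has Picard number one over $\Q$ (cf.~\cite[\S 21]{Man}), so the degree is a multiple of 3. We are not aware of an earlier result that goes further for $n=3$. For $n=1$, on the other hand, D.~H.~Lehmer \cite{L} found infinitely many polynomial solutions.

Much more work has been done on individual integer solutions. J.~W.~S.~Cassels \cite{C} used cubic reciprocity to show that they satisfy $x\equiv y\equiv z\pmod 9$ when $n=3$, and J.-L.~Colliot-Th\'el\`ene and O.~Wittenberg \cite{CTW} showed that there is no Brauer--Manin obstruction to their existence when $n\not\equiv\pm4\pmod 9$. A solution for $n=3$ other than $(1,1,1)$ and the permutations of $(4,4,-5)$, which Mordell asked for in \cite{M2}, was found by A.~R.~Booker and A.~V.~Sutherland \cite{BS}. According to a conjecture of D.~R.~Heath-Brown \cite{HB}, for cube-free $n\geq3$ the number of solutions of size $\leq X$ grows at most like $\log X$. An integral polynomial solution of degree $D$ would produce $\gg X^{1/D}$ of them, so the conjecture predicts that there is none.

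Our method also gives a restriction that applies in every degree.

\begin{thm}\label{T:Ram}
Let $n\equiv\pm3\pmod 9$, and let $(x,y,z)$ be an integral polynomial solution of \eqref{E:main}. Then some root of $xyz$ generates an extension of $\Q_3$ whose ramification index is divisible by $27$. In particular, one of $x,y,z$ has a $\Q$-irreducible factor of degree at least $27$.
\end{thm}

Thus, no solution can be assembled from factors of small degree, as the two identities above are. Both theorems will be proved over $\Q_3$, for every $n\in\Z_3$ of valuation 1 and every solution in $\Q_3[t]$ that passes through a point of $\Z_3^3$ at some $t\in\Q_3$. Some condition on the ground field is unavoidable, because rescaling Verebrusov's identity gives a solution of degree 3 over $\Q_3(\sqrt[3]{n/2})$.

The paper is organized as follows. The residue field at any root of $x+y$, $y+z$ or $z+x$ contains a cube root of $n$. The corresponding observation for integers underlies \cite{C}; in \S2 we use it to estimate derivatives and traces. In \S3 we reduce the solution on the largest 3-adic disc where it is integral, and prove Theorem \ref{T:Ram} by a Wronskian argument of the kind familiar from the Mason--Stothers theorem. In \S4 we show that a solution of degree $<54$ would have a coefficient that is too large for the trace estimate of \S2. Lastly, \S5 exhibits power series solutions which show that the reduction in \S3 cannot by itself rule out all degrees.

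\medskip

\noindent\textbf{Notations and conventions.} We write $v$ for the valuation on $\overline{\Q}_3$ with $v(3)=1$, and $\{r\}$ for the fractional part of a rational number $r$. For $r\in\Q$ and a Laurent polynomial $f=\sum c_kt^k$ over $\overline{\Q}_3$, put
$$
w_r(f)=\min_k\,\bigl(v(c_k)+kr\bigr).
$$
This is the Gauss valuation. It satisfies $w_r(fg)=w_r(f)+w_r(g)$ and $w_r(tf')\geq w_r(f)$, and we have $v(f(\alpha))\geq w_r(f)$ whenever $v(\alpha)=r$.

From now on $n\in\Z_3$ has valuation 1, and $x,y,z\in\Q_3[t]$ are not all constant and satisfy \eqref{E:main}. After translating $t$ we assume that $x(0),y(0),z(0)\in\Z_3$. After changing all signs if necessary, we assume that $n=3u$ with $u\equiv1\pmod 3$. Since cubes are $0$ or $\pm1$ modulo 9, it follows that
\begin{equation}\label{E:base}
x(0)\equiv y(0)\equiv z(0)\equiv1\pmod 3 .
\end{equation}

\section{Extensions containing a cube root of $n$}

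We need two estimates. The first says that differentiating a solution gains a factor of 3 on every disc centered at the origin.

\begin{prop}\label{P:der}
For every $r\in\Q$ we have
$$
\min\{w_r(tx'),w_r(ty'),w_r(tz')\}\geq1+\min\{w_r(x),w_r(y),w_r(z)\}.
$$
\end{prop}

It will be derived from the following lemma.

\begin{lem}\label{L:norm}
Let $f\in\Q_3[t]$ be nonzero, and suppose that $n$ is a cube in $\Q_3(\alpha)$ for every root $\alpha$ of $f$. Then $w_r(tf')\geq w_r(f)+1$ for all $r\in\Q$.
\end{lem}

\begin{proof}
The inequality holds for constants and is preserved under products, so we may take $f$ monic and irreducible. Let $\alpha$ be a root, and let $\theta\in\Q_3(\alpha)$ satisfy $\theta^3=n$. The field $K=\Q_3(\theta)$ is totally ramified of degree 3, and $f=N_{K/\Q_3}(g)$, where $g$ is the minimal polynomial of $\alpha$ over $K$. Write $g=g_0+\theta g_1+\theta^2g_2$ with $g_i\in\Q_3[t]$. The valuations of $1,\theta,\theta^2$ are distinct modulo $\Z$, whence
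$$
m:=w_r(g)=\min_i\,\bigl(w_r(g_i)+i/3\bigr).
$$
The conjugates of $g$ have the same Gauss valuation, so $w_r(f)=3m$. Now
$$
f=g_0^3+ng_1^3+n^2g_2^3-3n\,g_0g_1g_2,
$$
and therefore
$$
tf'=3\bigl(g_0^2\cdot tg_0'+ng_1^2\cdot tg_1'+n^2g_2^2\cdot tg_2'-nt(g_0g_1g_2)'\bigr).
$$
Each of the four terms in parentheses has $w_r\geq3m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:der}]
The polynomial $x+z$ is nonzero, since $n$ is not a cube in $\Q_3[t]$. At each of its roots $\alpha$ we have $y(\alpha)^3=n$. So Lemma \ref{L:norm} applies to $x+z$, and likewise to $x+y$ and $y+z$. It remains to note that $x,y,z$ are $\Z_3$-linear combinations of these three sums.
\end{proof}

The second estimate uses the smallness of a derivative to produce additional ramification.

\begin{prop}\label{P:trace}
Let $L$ be a finite extension of $\Q_3$ containing an element $\theta$ with $\theta^3=n$. There is a number $\delta(L)\geq1$ with the following properties.

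\smallskip

\noindent{\rm(a)} For all $\beta\in L$ we have $v(\Tr_{L/\Q_3}\beta)\geq v(\beta)+\delta(L)$.

\smallskip

\noindent{\rm(b)} Suppose that $\theta=f(\alpha)$ with $f\in\Q_3[t]$ and $\alpha\in L^\times$, and put $r=v(\alpha)$. If $\sigma\geq0$ is such that $w_r(f)\geq-\sigma$ and $w_r(tf')\geq1-\sigma$, then $\delta(L)\geq\frac53-\sigma$.
\end{prop}

\begin{proof}
Let $L_0$ be the maximal unramified subextension of $L$, let $\mathcal O_0$ be its ring of integers, and let $m=[L:L_0]$. Choose a uniformizer $\pi$ of $L$, with minimal polynomial $E\in\mathcal O_0[X]$. Then $E$ is an Eisenstein polynomial, the ring of integers of $L$ is $\mathcal O_0[\pi]$, and $E'(\pi)$ generates the different of $L/\Q_3$ (see \cite[Ch.~I, \S6 and Ch.~III, \S\S3--6]{S}). We set
$$
\delta=\delta(L)=v(\pi E'(\pi))-1 .
$$

Given $\beta\in L^\times$, let $N$ be the least integer $\geq v(\beta)+\delta$. Since $v(\beta)+\delta\in\frac1m\Z$, we have
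$$
v(\beta E'(\pi))=v(\beta)+\delta+1-\tfrac1m\geq N .
$$
Thus $3^{-N}\beta$ lies in the inverse different, and $v(\Tr_{L/\Q_3}\beta)\geq N$. This proves (a).

As $v(\theta)=1/3$, we can write $\theta=\Theta(\pi)$ with $\Theta\in X^{m/3}\mathcal O_0[X]$. Then $\Theta^3-n=EC$ for some $C\in\mathcal O_0[X]$. The constant term $C(0)=-n/E(0)$ is a unit, hence so is $C(\pi)$. Differentiating and evaluating at $\pi$, we get $3\theta^2\Theta'(\pi)=E'(\pi)C(\pi)$, that is,
\begin{equation}\label{E:delta}
\delta=\tfrac23+v(\pi\Theta'(\pi)).
\end{equation}
Since $v(\pi\Theta'(\pi))\geq1/3$, this gives $\delta\geq1$.

To prove (b), we first observe that if $G\in L_0[X,X^{-1}]$ vanishes at $\pi$, then
\begin{equation}\label{E:vanish}
v(\pi G'(\pi))\geq w_{1/m}(G)+\delta .
\end{equation}
Indeed, $G=EG_1$ with $w_{1/m}(G_1)=w_{1/m}(G)-1$, and $\pi G'(\pi)=\pi E'(\pi)G_1(\pi)$. Now write $\alpha=P(\pi)$ with $P\in X^{mr}\mathcal O_0[X]$, and take $G=f(P)-\Theta$. Then $w_{1/m}(G)\geq-\sigma$, so \eqref{E:vanish} yields
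$$
v\bigl(f'(\alpha)\,\pi P'(\pi)-\pi\Theta'(\pi)\bigr)\geq\delta-\sigma\geq1-\sigma .
$$
Moreover, $v(f'(\alpha))\geq1-\sigma-r$ and $v(\pi P'(\pi))\geq r$. Hence $v(\pi\Theta'(\pi))\geq1-\sigma$, and (b) follows from \eqref{E:delta}.
\end{proof}

\section{Reduction on the largest integral disc}

\noindent\textbf{1. The ring $A$.} Let $\rho$ be the maximum of $-v(c)/k$ over all nonzero terms $ct^k$ of $x,y,z$ with $k\geq1$. Let $e\geq1$ be the denominator of $\rho$, and write $w=w_\rho$. Then every term of $x,y,z$ has $w\geq0$, and at least one nonconstant term has $w=0$. The exponent of such a term is divisible by $e$.

The ring $R=\{f\in\Q_3[t]\mid w(f)\geq0\}$ is a free $\Z_3$-module with basis
$$
b_k=3^{-\lfloor k\rho\rfloor}t^k\quad(k\geq0),\qquad\text{where}\quad w(b_k)=\{k\rho\},
$$
and $3R=\{f\mid w(f)\geq1\}$. We will work in $A=R/3R$, using the same letter for an element of $R$ and for its image. In $A$, the product $b_kb_l$ equals $b_{k+l}$ if $\{k\rho\}+\{l\rho\}<1$, and is zero otherwise. So $A$ is a graded ring,
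$$
A=\bigoplus_{\gamma\in\frac1e\Z,\ 0\leq\gamma<1}A_\gamma ,
$$
where $A_\gamma$ is spanned by the $b_k$ with $\{k\rho\}=\gamma$. We refer to $\gamma$ as the \emph{weight}, and denote by $f_\gamma$ the component of weight $\gamma$ of $f\in A$ (it is zero if $\gamma\notin\frac1e\Z$). We have $A_0=\F_3[T]$ with $T=b_e$, and each $A_\gamma$ in the sum is a free $A_0$-module generated by a single $b_k$ with $0\leq k<e$. By the choice of $\rho$, the polynomials $x_0,y_0,z_0\in\F_3[T]$ are not all constant.

If $f,g\in R$ have $w\geq1/3$, then $f^3/3\in R$ and
$$
\tfrac13(f+g)^3-\tfrac13f^3-\tfrac13g^3=fg(f+g)\in3R .
$$
Furthermore, $g^3/3\in3R$ when $w(g)\geq2/3$. It follows that $f\mapsto f^3/3$ induces an additive map
$$
\varphi\colon\bigoplus_{\gamma\geq1/3}A_\gamma\to A,\qquad\text{with}\quad\varphi(af)=a^3\varphi(f)\ \text{ for }a\in A .
$$
Explicitly, $\varphi(b_k)=b_{3k}$ if $1/3\leq\{k\rho\}<2/3$, and $\varphi(b_k)=0$ if $\{k\rho\}\geq2/3$. Thus $\varphi$ takes weight $\gamma$ to weight $3\gamma-1$.

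Let $B$ be the graded subring of $A$ spanned by the $b_k$ with $3\mid k$. Proposition \ref{P:der} for $r=\rho$ says that $tx',ty',tz'\in3R$, which means that
\begin{equation}\label{E:inB}
x,y,z\in B .
\end{equation}

\medskip

\noindent\textbf{2. The reduced equation.} Put
$$
\ell=x+z,\qquad q=x-z,\qquad d=x+y+z .
$$
Since $x^3+z^3=\ell(\ell^2+3q^2)/4$ and $y=d-\ell$, equation \eqref{E:main} divided by 3 reads
\begin{equation}\label{E:exact}
\tfrac13d^3-\ell d^2+\ell^2d+\tfrac14(\ell q^2-\ell^3)=u .
\end{equation}
Hence $d^3/3\in R$, so $w(d)\geq1/3$, and we obtain the following relation in $A$:
\begin{equation}\label{E:red}
\ell q^2+\ell^2d-\ell d^2+\varphi(d)=(1+\ell)^3 .
\end{equation}

\begin{lem}\label{L:zero}
The number $e$ is divisible by $3$, and $d_{1/3}=h\,b_{je/3}$ for some $j\in\{1,2\}$ and some nonzero $h\in\F_3[T]$. Furthermore,
\begin{equation}\label{E:zero}
\ell_0q_0^2+T^jh^3=(1+\ell_0)^3,
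\end{equation}
the polynomials $\ell_0$ and $q_0$ are nonzero and relatively prime, and $\deg h<\deg q_0$.
\end{lem}

\begin{proof}
In weight 0, relation \eqref{E:red} gives $\ell_0q_0^2+\varphi(d_{1/3})=1+\ell_0^3$. If $d_{1/3}=0$, then $\ell_0(q_0-\ell_0)(q_0+\ell_0)=1$, so $\ell_0$ and $q_0$ are constant. As $d_0=0$, this would make $x_0,y_0,z_0$ constant. Therefore $d_{1/3}\neq0$, and $3\mid e$. The generator $b_k$ of $A_{1/3}$ has $0<k<e$ and $e\mid3k$, so $k=je/3$ with $j\in\{1,2\}$. Since $\varphi(b_k)=T^j$, we get \eqref{E:zero}.

The degree of $T^jh^3$ is prime to 3. So this polynomial is not a cube, and $\ell_0q_0\neq0$. Differentiating \eqref{E:zero} with respect to $T$ shows that $q_0$ divides $T^{j-1}h^3$. At a common root of $\ell_0$ and $q_0$ in $\overline{\F}_3$, equation \eqref{E:zero} would then read $0=1$; hence there is no such root.

Finally, the leading terms of $(1+\ell_0)^3$ and $T^jh^3$ cannot cancel, so both polynomials have degree at most $\deg\ell_0+2\deg q_0$. The bound for the first implies $\deg\ell_0\leq\deg q_0$, and the bound for the second then gives $j+3\deg h\leq3\deg q_0$.
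\end{proof}

\noindent\textbf{3. The denominator of $\rho$.} We now combine \eqref{E:inB} with Lemma \ref{L:zero}.

\begin{prop}\label{P:27}
The number $e$ is divisible by $27$.
\end{prop}

\begin{proof}
The exponents $k$ that occur in $d_{1/3}$ are congruent to $je/3$ modulo $e$, and by \eqref{E:inB} they are divisible by 3. So $9\mid e$. Suppose that $27\nmid e$.

The formula $\partial b_k=(k/3)\,b_k$ defines a derivation of $B$ that preserves weights. It annihilates $A_0$ because $9\mid e$. It also annihilates all cubes, as well as $\varphi(d)$, which is a combination of elements $b_{3k}$ with $3\mid k$. On $A_{1/3}$ it acts as multiplication by $je/9$, which is $\pm1$ in $\F_3$. Applying $\partial$ to \eqref{E:red} and collecting terms in characteristic 3, we find that
\begin{equation}\label{E:Wr}
qW=(\ell+d)(\ell\,\partial d-d\,\partial\ell),\qquad\text{where}\quad W=\ell\,\partial q-q\,\partial\ell .
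\end{equation}

Since $\partial\ell$ has no component of weight 0, the lowest nonzero component of the right-hand side is $\pm\ell_0^2h\,b_{je/3}$, of weight $1/3$. In particular, $W\neq0$. If $W_\gamma$ is its lowest nonzero component, then that of $qW$ is $q_0W_\gamma$, because $q_0\neq0$ and $A_\gamma$ is free over $A_0$. Thus $\gamma=1/3$ and $q_0$ divides $\ell_0^2h$. This is impossible, since by Lemma \ref{L:zero} the polynomial $q_0$ is prime to $\ell_0$ and has larger degree than $h\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Ram}]
One of $x,y,z$ has a nonconstant term with $w=0$. Its constant term also has $w=0$ by \eqref{E:base}, and none of its terms has $w<0$. Its Newton polygon therefore has a side of slope $-\rho$, so it has a root $\alpha$ with $v(\alpha)=\rho$. The ramification index of $\Q_3(\alpha)$ is a multiple of $e$, hence of 27.
\end{proof}

\section{Proof of Theorem 1.1}

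Throughout this section we assume that $x,y,z$ have degrees $\leq53$. Then $e\leq53$, so $e=27$ by Proposition \ref{P:27}, and $x_0,y_0,z_0$ have degree $\leq1$ in $T$. Their constant terms equal 1 by \eqref{E:base}. They are pairwise distinct, since the assertion $q_0\neq0$ of Lemma \ref{L:zero} holds for every ordering of $x,y,z$. After a permutation, we thus have
$$
x_0=1-T,\quad y_0=1,\quad z_0=1+T,\qquad\text{so that}\qquad\ell_0=-1,\quad q_0=T .
$$
Now \eqref{E:zero} becomes $T^jh^3=T^2$, whence $d_{1/3}=b_{18}$. We also note that all weights occurring in $B$ are multiples of $1/9$.

The constant term of $\ell\in\Q_3[t]$ is a 3-adic unit, and we write
$$
\ell=\ell(0)\,(1+a_1t+a_2t^2+\cdots).
$$

\begin{lem}\label{L:six}
We have $w(a_kt^k)\geq1/9$ for all $k\geq1$, and $w(a_6t^6)=1/9$. In particular, $\{6\rho\}=1/9$.
\end{lem}

\begin{proof}
The inequality follows from $\ell\in B$ and $\ell_0=-1$. Elements of positive weight are nilpotent, so $\ell$ is invertible in $B$. Put
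$$
U=q/\ell,\qquad F=d/\ell,\qquad H=1+1/\ell .
$$
Then $U_0=-T$ and $H_0=0$, and the lowest component of $F$ is $F_{1/3}=-b_{18}$. Dividing \eqref{E:red} by $\ell^3$, we obtain
\begin{equation}\label{E:div}
U^2+F-F^2+\varphi(F)=H^3 .
\end{equation}
The components of $\varphi(F)$ and $H^3$ have weights in $\frac13\Z$, and those of $F^2$ have weights $\geq2/3$. Comparing the components of weights $1/9$ and $2/9$ in \eqref{E:div}, we find successively that $U_{1/9}=0$ and $U_{2/9}=0$. In weights $1/3$ and $4/9$ we then get
$$
TU_{1/3}-b_{18}+\varphi(F_{4/9})=(H_{1/9})^3\qquad\text{and}\qquad TU_{4/9}+F_{4/9}=0 .
$$
By the second relation, $\varphi(F_{4/9})=-T^3\varphi(U_{4/9})$. The first one now shows that
$$
(H_{1/9})^3\equiv-b_{18}\pmod{TA}.
$$
The ideal $TA$ is spanned by the $b_k$ with $k\geq27$, and if $H_{1/9}=\sum c_kb_k$, then $(H_{1/9})^3=\sum c_kb_{3k}$. Consequently, $b_6$ occurs in $H_{1/9}$ with a nonzero coefficient. Since $\ell=-(1+H+H^2+\cdots)$, we have $\ell_{1/9}=-H_{1/9}$, and the lemma follows.
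\end{proof}

By Lemma \ref{L:six}, every root $\alpha$ of the polynomial $\ell$ satisfies
$$
\Delta_\alpha:=\rho-v(\alpha)>0 .
$$
Since $y(\alpha)^3=n$, Proposition \ref{P:trace} applies to $\Q_3(\alpha)$, and we put $\delta_\alpha=\delta(\Q_3(\alpha))\geq1$.

\begin{lem}\label{L:root}
There is a root $\alpha$ of $\ell$ such that $\delta_\alpha+6\Delta_\alpha\leq10/9$.
\end{lem}

\begin{proof}
Let $s_i=\sum\alpha^{-i}$, the sum being taken over the roots of $\ell$ with multiplicities. Grouping conjugate roots together and using Proposition \ref{P:trace}(a), we see that for $i\geq1$
\begin{equation}\label{E:sums}
w(s_it^i)\geq\min_\alpha\,(\delta_\alpha+i\Delta_\alpha)>1 .
\end{equation}
Newton's identity gives
$$
s_6t^6=-6a_6t^6-\sum_{i=1}^{5}(s_it^i)(a_{6-i}t^{6-i}).
$$
By Lemma \ref{L:six} and \eqref{E:sums}, the first term on the right has $w=10/9$, while all the others have $w>10/9$. Hence $w(s_6t^6)=10/9$, and \eqref{E:sums} for $i=6$ provides the required root.
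\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Take $\alpha$ as in Lemma \ref{L:root}, and put $\Delta=\Delta_\alpha$ and $r=v(\alpha)=\rho-\Delta$. Since $\delta_\alpha\geq1$, we have $0<\Delta\leq1/54$.

Let $ct^k$ be a nonzero term of $x$, $y$ or $z$, and let $\gamma=w(ct^k)\geq0$. We claim that
\begin{equation}\label{E:terms}
k<36+54\gamma .
\end{equation}
As $k\leq53$, this is clear if $k<36$ or $\gamma\geq1/3$. If $\gamma<1/3$, then the term has nonzero image in $A$, so by \eqref{E:inB} we have $\gamma=\{k\rho\}\in\{0,\frac19,\frac29\}$. Since $\{6\rho\}=1/9$, these values correspond to $k\equiv0,6,12\pmod{27}$. The only possibility in the range $36\leq k\leq53$ is $k=39$ with $\gamma=2/9$, and then \eqref{E:terms} reads $39<48$.

It follows that $(k-6)\Delta<\gamma+5/9$: this is obvious for $k\leq6$, and for $k>6$ it results from \eqref{E:terms} and $\Delta\leq1/54$. In other words,
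$$
w_r(ct^k)=\gamma-k\Delta>-\tfrac59-6\Delta .
$$
Therefore the number $\sigma=-\min\{w_r(x),w_r(y),w_r(z)\}$, which is nonnegative by \eqref{E:base}, satisfies $\sigma<\frac59+6\Delta$. By Proposition \ref{P:der}, we have $w_r(ty')\geq1-\sigma$. So we may apply Proposition \ref{P:trace}(b) with $f=y$ and $\theta=y(\alpha)$, obtaining
$$
\delta_\alpha\geq\tfrac53-\sigma>\tfrac{10}{9}-6\Delta .
$$
This contradicts the choice of $\alpha$. Hence there is no solution of degree $\leq53$.
\end{proof}

\section{Example}

One might hope to iterate the argument of \S3 and show that $e$ is divisible by every power of 3, which would settle the problem for $n\equiv\pm3\pmod 9$. The following construction shows that this cannot be done using only the disc $v(t)\geq\rho$.

\begin{prop}\label{P:ex}
Let $s\geq0$ and $\rho=5/3^{s+2}$. Then \eqref{E:main} has a solution in power series in $t^{3^s}$ over $\Q_3$ that converge on the disc $v(t)\geq\rho$, have $w_\rho\geq0$, and have $x_0=1-T$, $y_0=1$, $z_0=1+T$.
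\end{prop}

\begin{proof}
It suffices to treat $s=0$ and then substitute $t^{3^s}$ for $t$. So let $\rho=5/9$, let $\widehat R$ be the 3-adic completion of the corresponding ring $R$, and put $P=b_2=t^2/3$. Then $w(P)=1/9$ and $T=t^9/3^5$, so that $P^9/3=T^2$. Consider the following elements of $\widehat R$:
$$
\ell=\frac{2}{1+P},\qquad q=-T\ell,\qquad \tilde d=(P^6-P^3)\,\ell .
$$
Modulo 3 they give $U=-T$, $F=P^6-P^3$ and $H=-P$. Here $F^2=P^6$ and $\varphi(F)=-T^2$, so \eqref{E:div} holds. Thus $\ell,q,\tilde d$ satisfy \eqref{E:exact} modulo $3\widehat R$.

Replacing $\tilde d$ by $\tilde d+3\eta$ adds
$$
3\bigl((\tilde d-\ell)^2\eta+3(\tilde d-\ell)\eta^2+3\eta^3\bigr)
$$
to the left-hand side of \eqref{E:exact}. Since $\tilde d-\ell$ is a unit of $\widehat R$, successive approximation yields $\eta\in\widehat R$ for which $d=\tilde d+3\eta$ solves \eqref{E:exact} exactly. Then $x=(\ell+q)/2$, $y=d-\ell$ and $z=(\ell-q)/2$ have the stated properties.
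\end{proof}

For $s\geq1$ these series satisfy \eqref{E:inB}, and for $s=1$ they have $e=27$. The contradiction in \S4 came from the roots of $\ell$ outside the disc, and the bound on the degree was needed to control the size of the solution at those roots. We do not have a substitute for this control in arbitrary degree.

\end{document}
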